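\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[The super Mumford form with punctures]{A Short Proof of the Formula for the Super Mumford Form with Ramond and Neveu-Schwarz Punctures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Diroff's formulas for the super Mumford form $\mu$ on families of super Riemann surfaces with Ramond or Neveu-Schwarz punctures. An odd coordinate turns sections of line bundles into commuting isomorphisms between Berezinians of cohomology, which shows in a few lines that $\mu$ is canonical. One exact sequence, given by the residue pairing, then computes $\mu$ for both kinds of punctures.
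\end{abstract}

\maketitle

\section{Introduction}

The holomorphic half of the integrand of a superstring amplitude is built from the super Mumford form. Its bosonic ancestor yields the Polyakov measure by the theorem of Belavin and Knizhnik \cite{BK}, and was written in terms of bases of differentials by Beilinson and Manin \cite{BM}.

Let $\pi:X\to S$ be a family of supercurves with relative Berezinian $\w$, and let $\lambda_{j/2}$ be the Berezinian of cohomology of $\w^j$. Voronov \cite{V} constructed a canonical isomorphism $\lambda_{3/2}\cong\lambda_{1/2}^5$ and computed the corresponding trivializing section $\mu$ for odd spin structures; see also \cite{RSV}. Diroff \cite{D1,D2} extended the computation to punctured surfaces. His main theorem concerns genus $g\ge2$ with $n_R>6g-6$ Ramond punctures. Under a local freeness hypothesis it states that
$$
\mu=d_{-1}d_{1/2}^{-5}\,\frac{(\Ber M_0)^2}{\Ber M_{-1}\,\Ber M_{-1/2}}.
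$$
Here the $d$'s are generators given by bases of cohomology, and the $M$'s record values and residues of these bases along the divisor of a section of $\w^{-1}$.

The known derivation has two parts. The first shows that the isomorphism does not depend on the section. In the appendix of \cite{D1} this is done, following Deligne, with norms of line bundles and a rigidity argument on a projective bundle of sections. Felder, Kazhdan and Polishchuk \cite{FKP2} use the Deligne pairing instead. The second part follows bases through three long exact sequences, whose connecting maps are computed by \v{C}ech cochains in \cite{D1} and by $\bar D$-cohomology in \cite{D2}. The Neveu-Schwarz case takes three more sequences.

We replace each part by one observation.
\begin{enumerate}
\item Once an odd coordinate is chosen, multiplication by a section induces an isomorphism of Berezinians of cohomology, and these isomorphisms commute. This gives a sequence of generators $e_j$ of $\lambda_{j/2}^{\pm1}$, well defined up to $e_j\mapsto ac^je_j$. The form $\mu$ is a monomial in three of them from which $a$ and $c$ cancel.
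\item Filter sections by their order of vanishing along the divisor. In a suitable indexing, the graded pieces $G_i$ and $G_{-i}$ are each other's annihilators under the residue pairing. This gives all six matrices at once, and makes the Ramond and Neveu-Schwarz formulas the same identity.
\end{enumerate}
The only results we quote for the proof are the formal properties of the Berezinian of cohomology and Serre duality. Both are needed to state the theorem.

Several ingredients have precedents. The triangular matrix in Lemma \ref{delta} is the one behind Voronov's lemma that the Berezinian of a line bundle restricted to a divisor is independent of the bundle \cite{V,D1}. Exchanging two sections, as in Lemma \ref{const}, is familiar from Weil reciprocity. Maxwell and Voronov \cite{MV} construct the isomorphism from a rational section of $\w$. Our monomial is a finite-dimensional counterpart of Schwarz's expression $\tau(g^3)/\tau(g)^3$ in super tau functions \cite{S,MV}. The bases and matrices are those of \cite{V,D1}.

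Section \ref{prelim} contains the whole argument. Sections \ref{ramond} and \ref{ns} specialize it to the main results of \cite{D1}, which are Theorem \ref{main} and Corollary \ref{maincor} below. The appendix checks a compatibility with Serre duality that is implicit in \cite{D1}. We keep the local freeness hypotheses, since the formulas refer to bases. They are a real restriction; see \cite[\S3]{FKP1}.

\section{Supercurves and Other Preliminaries}\label{prelim}

\subsection{Basic Notions}\label{basic}

Let $\pi:X\to S$ be a proper smooth family of complex supermanifolds of relative dimension $1|1$, with connected fibers. We work near a point $s\in S$ and shrink $S$ freely. Line bundles on $X$ have rank $1|0$, except for the powers of $\w=\Ber\Omega^1_{X/S}$, which itself has rank $0|1$. Put $K=\Pi\w$. Square brackets denote the Berezinian of a basis, and tensor products of generators are written as products. We use two standard facts.

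\smallskip
\noindent\textbf{(B)} \emph{Berezinian of cohomology} (\cite{KM}; for the super case see \cite{V,FKP2}). A coherent sheaf $\F$ on $X$, flat over $S$, has an invertible sheaf $B(\F)=\Ber R\pi_*\F$ on $S$, and $B(\Pi\F)=B(\F)^{-1}$. An exact sequence $0\to\F'\to\F\to\F''\to0$ of such sheaves gives an isomorphism $B(\F')\otimes B(\F'')\cong B(\F)$. It is natural for isomorphisms of sequences and associative for two-step filtrations. When the direct images are locally free, $B(\F)=\Ber\pi_*\F\otimes(\Ber R^1\pi_*\F)^{-1}$, and the isomorphism is obtained by concatenating bases along the long exact sequence.

\smallskip
\noindent\textbf{(S)} \emph{Serre duality} (\cite{VMP}; see also \cite[Appendix A]{BR} and \cite[\S2]{FKP1}). There is a trace $\tr:R^1\pi_*\w\to\oo_S$ inducing $R\pi_*(\F^*\otimes\w)[1]\cong(R\pi_*\F)^*$ for locally free $\F$. Hence $B(\F)\cong B(\F^*\otimes\w)$. If the direct images of $\F$ are locally free, then so are those of $\F^*\otimes\w$, and the two are perfectly paired. For an effective relative divisor $T$, the composite
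$$\pi_*(\w(T)|_T)\longrightarrow R^1\pi_*\w\xrightarrow{\ \tr\ }\oo_S$$
is the sum of residues, denoted $\Res$. The residue of $\sum_n(\alpha_n+\beta_n\theta)z^n[dz|d\theta]$ at $z=0$ is $\beta_{-1}$.

\smallskip
With $\lambda_{j/2}=B(\w^j)$ we have $B(K^j)=\lambda_{j/2}^{(-1)^j}$ and $\lambda_{j/2}\cong\lambda_{(1-j)/2}$.

Writing a generator of $B(\F)$ in terms of bases requires conventions for orderings, for parity shifts and for the sign of the trace. These are not specified in \cite{D1}. They affect only signs that depend on the ranks, hence only on $g$ and $n_R$. We write $\doteq$ for equality up to such a sign, and in the final formulas we absorb it into the normalization of $\mu$. The equalities in Section \ref{iso} are exact.

\subsection{The Super Mumford Isomorphism}\label{iso}

Call an even map $u:\M\to\M'$ of line bundles \emph{regular} if it is not identically zero on the reduced fiber over $s$. Its zero locus is then a relative divisor, so $u$ is injective and its cokernel $\C_u$ is finite and flat over $S$.

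Choose relative coordinates $z|\theta$ on disjoint neighborhoods of the zeros of $u$ on $X_s$. When several maps are in play, we choose them near all their zeros. An even function on $X_s$ depends on $z$ alone, so the fiber of $\pi_*\C_u$ at $s$ is a sum of modules $\mathbb{C}[z|\theta]/(z^k)$. By Nakayama's lemma, $\pi_*\C_u$ has a basis of the form $\{x_1,\dots,x_n\,|\,\theta x_1,\dots,\theta x_n\}$. Put
$$\delta_u=[x\,|\,\theta x]\in B(\C_u).$$

\begin{lem}\label{delta}
The generator $\delta_u$ does not depend on $x$. It is preserved by $\oo_X$-linear isomorphisms of cokernels, and $\delta_{vu}=\delta_u\delta_v$ for composable regular maps.
\end{lem}

\begin{proof}
If $y=Ax+A'\theta x$ is another choice, then $\theta y=A\theta x$. The change of basis is $\left(\begin{smallmatrix}A&A'\\0&A\end{smallmatrix}\right)$, which has Berezinian $1$. An $\oo_X$-linear isomorphism preserves the form $\{x\,|\,\theta x\}$ of a basis. So does concatenation along $0\to\C_u\to\C_{vu}\to\C_v\to0$, if we lift the even vectors of the basis of $\pi_*\C_v$ and multiply the lifts by $\theta$.
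\end{proof}

Define an isomorphism
$$\Phi_u:B(\M)\longrightarrow B(\M'),\qquad e\longmapsto e\,\delta_u .$$
By Lemma \ref{delta} and (B), $\Phi_{vu}=\Phi_v\Phi_u$. In particular, a regular section $u$ of a line bundle $\Pp$ gives maps $\Phi_u:B(\M)\to B(\M\otimes\Pp)$ for all $\M$. The maps attached to any two sections commute, because the sections do.

Regular sections are plentiful. If $D$ is a divisor $\{z=0\}$, then by Serre vanishing $\M(nD)$ has a regular section for $n\gg0$. So does $\oo(nD)$.

\begin{lem}\label{const}
Changing $\theta$, or replacing $u$ by another regular section $u'$ of $\Pp$, multiplies $\Phi_u$ by a unit of $\oo_S$ that is independent of $\M$.
\end{lem}

\begin{proof}
The cokernels of $u$ for different $\M$ are isomorphic $\oo_X$-modules. By Lemma \ref{delta}, a change of $\theta$ therefore multiplies all the $\delta_u$ by the same unit.

Next write $\Phi_{u'}=c(\M)\Phi_u$ on $B(\M)$. If $\N$ has a regular section $v$, then $\Phi_v$ commutes with $\Phi_u$ and $\Phi_{u'}$, so $c(\M\otimes\N)=c(\M)$. Choose $\N$ so that both $\N$ and $\M\otimes\N$ have regular sections. Then $c(\M)=c(\M\otimes\N)=c(\oo)$.
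\end{proof}

Now choose a line bundle $\N$ with regular sections $u$ of $K\otimes\N$ and $v$ of $\N$, and choose a generator $e_0$ of $B(\oo)$. For $j\in\mathbb{Z}$ put
$$\Phi=\Phi_v^{-1}\Phi_u:B(K^j)\to B(K^{j+1}),\qquad e_j=\Phi^j(e_0).$$

\begin{prop}[The super Mumford isomorphism]\label{mumford}
The generator $e_je_0^{j-1}e_1^{-j}$ is independent of all choices. It therefore trivializes $\lambda_{j/2}^{(-1)^j}\lambda_{1/2}^{2j-1}$ on all of $S$.
\end{prop}

\begin{proof}
Replacing $(u,v)$ by $(uw,vw)$ does not change $\Phi$, so any two choices may be given the same $v$. By Lemma \ref{const}, a change of $(u,v,\theta)$ multiplies $\Phi$ by a unit $c$ independent of $j$. If $e_0$ is also multiplied by a unit $a$, then $e_j$ becomes $ac^je_j$. Both $a$ and $c$ cancel from the monomial.
\end{proof}

This is the isomorphism of \cite{V,D1}. There one writes $B(K^{j+1})B(K^j)^{-1}$ in terms of restrictions to the divisor of a section of $K^{\pm1}$, and identifies these for different $j$ by trivializing $K$ along the divisor. By Lemma \ref{delta} that identification preserves $\delta$, so it sends $e_{j+1}e_j^{-1}$ to $e_je_{j-1}^{-1}$.

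The \emph{super Mumford form} is thus
\begin{equation}\label{mu}
\mu=e_{-2}e_0^{-3}e_1^2\in\lambda_{-1}\lambda_{1/2}^{-5}
\qquad\text{or}\qquad
\mu=\bigl(e_3e_0^2e_1^{-3}\bigr)^{-1}\in\lambda_{3/2}\lambda_{1/2}^{-5}.
\end{equation}
As in \cite{D1}, the first version is used for Ramond punctures and the second for Neveu-Schwarz punctures. The appendix shows that they correspond under $\lambda_{-1}\cong\lambda_{3/2}$.

\subsection{The Residue Sequence}\label{residue}

We treat two cases together:
$$
\text{(R)}\quad L=K^{-1},\ \ \Ll_i=K^{-i};\qquad\qquad
\text{(NS)}\quad L=K,\ \ \Ll_i=K^{i+1}.
$$
In both, $\Ll_i=\Ll_{i-1}\otimes L$ and $\Ll_i\otimes\Ll_{-1-i}=K$. Assume that the direct images of $\Ll_i$ are locally free for $-1\le i\le2$. By (S) this then holds for $-3\le i\le2$.

Let $t$ be a regular section of $L$ with simple zeros, and choose coordinates $z_k|\theta_k$ in which its divisor is $T=\sum_{k=1}^r\{z_k=0\}$. Put
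$$H_i=\pi_*\Ll_i,\qquad G_i=H_i/tH_{i-1},\qquad Q_i=\pi_*(\Ll_i|_T).$$

\begin{lem}\label{seq}
For $|i|\le2$ there is an exact sequence of locally free sheaves
$$0\longrightarrow G_i\longrightarrow Q_i\longrightarrow\Pi G_{-i}^*\longrightarrow0 .$$
The first map is restriction to $T$. The second is the connecting map, and it sends $q$ to the functional $h\mapsto\Res(qh/t)$.
\end{lem}

\begin{proof}
By (S), the long exact sequence of $0\to\Ll_{i-1}\xrightarrow{t}\Ll_i\to\Ll_i|_T\to0$ reads
\begin{equation}\label{les}
0\to H_{i-1}\xrightarrow{\,t\,}H_i\to Q_i\xrightarrow{\,\partial\,}\Pi H_{-i}^*\xrightarrow{\,t^*}\Pi H_{-i-1}^*\to0 .
\end{equation}
Its terms are locally free, so it splits locally. The cokernel of $t$ is $G_i$, and the kernel of $t^*$ is $\Pi G_{-i}^*$.

Multiplication by $h\in H_{-i}$ maps the short exact sequence above to $0\to K\to K(T)\to K(T)|_T\to0$, and takes $q$ to $qh/t$. By naturality of the connecting map and (S), $\tr(\partial q\cdot h)=\Res(qh/t)$.
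\end{proof}

Starting from a basis of $H_{-3}$, choose the basis of each $H_i$ to consist of $t$ times the basis of $H_{i-1}$, together with a list $\A_i$ of homogeneous sections projecting to a basis of $G_i$. Let $\ell_i\in B(\Ll_i)$ be the generator given by the basis of $H_i$ and by the basis of $R^1\pi_*\Ll_i$ dual to that of $H_{-1-i}$. Serre duality identifies $\ell_{-1-i}$ with $\ell_i^{-1}$.

Let $\A_{-i}^\vee\subset Q_i$ consist of homogeneous lifts of the basis dual to $\A_{-i}$. By Lemma \ref{seq}, $\A_i|_T\cup\A_{-i}^\vee$ is a basis of $Q_i$. We compare it with the \emph{standard basis} $\{\epsilon_k\,|\,\theta_k\epsilon_k\}$, where $\epsilon_k$ is the power of $\Pi[dz_k|d\theta_k]$ that generates $\Ll_i$ near $z_k=0$. Let $W_i$ be the matrix whose rows are the coordinates of $\A_i|_T\cup\A_{-i}^\vee$ in the standard basis, with even vectors first and coefficients on the left. Put $m_i=\Ber W_i$.

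\begin{prop}\label{formula}
In case \textup{(R)} the form $\mu$, and in case \textup{(NS)} its inverse, is given by
$$\mu^{\pm1}\doteq\ell_2\,\ell_0^{-5}\,\frac{m_0^2}{m_1m_2}.$$
\end{prop}

\begin{proof}
In \eqref{les}, the bases of the first two terms differ by $\A_i$, and those of the last two differ by the dual of $\A_{-i}$. Hence $\ell_i\doteq\ell_{i-1}\,[\A_i|_T\cup\A_{-i}^\vee]$ by (B). The standard basis has Berezinian $\delta_t$, so
\begin{equation}\label{step}
\ell_i\doteq m_i\,\Phi_t(\ell_{i-1})\qquad(|i|\le2).
\end{equation}

Put $f_i=\Phi_t^{\,i+1}(\ell_{-1})\in B(\Ll_i)$. In case (R), take $(u,v)=(1,t)$ in Proposition \ref{mumford}, so that we may take $e_{-i}=f_i$. In case (NS), take $(u,v)=(t,1)$ and $e_{i+1}=f_i$. In either case \eqref{mu} becomes $\mu^{\pm1}=f_2f_0^{-3}f_{-1}^2$. By \eqref{step} and duality,
$$f_{-1}=\ell_{-1}\doteq\ell_0^{-1},\qquad f_0\doteq\frac{\ell_0}{m_0},\qquad f_2\doteq\frac{\ell_2}{m_0m_1m_2}.$$
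Substituting gives the formula.
\end{proof}

The exponent $5$ counts graded pieces. Indeed $B(\Ll_0)=\Ber G_0$ and $B(\Ll_2)=\bigotimes_{|i|\le2}\Ber G_i$, while $\Ber G_i\otimes\Ber G_{-i}=\Ber Q_i$ does not depend on $i$.

\section{The Ramond Puncture Case}\label{ramond}

Let $X\to S$ be a family of super Riemann surfaces of genus $g\ge2$ with $n_R>6g-6$ Ramond punctures. Suppose that $R^i\pi_*\w^j$ is locally free for $i=0,1$ and $-2\le j\le1$. This is case (R). It remains to name the bases.

\subsection{Various Bases}\label{bases}

Let $C$ be the reduced fiber over $s$, with canonical bundle $K_C$. Then $\oo_{X_s}=\oo_C\oplus\Pi J$, where $J^2$ is $K_C$ twisted by the punctures. The bundle $\Lambda=L|_C=J\otimes K_C^{-1}$ has degree $r=n_R/2-g+1>2g-2$, and
$$\Ll_i|_{X_s}=\Lambda^i\oplus\Pi(K_C\otimes\Lambda^{i+1}).$$
Locally free direct images commute with base change. Thus $H_{-3}=H_{-2}=0$, while $H_{-1}$ has rank $0|g$ and $H_0$ has rank $1|g+r-1$. Each $Q_i$ has rank $r|r$, so Lemma \ref{seq} gives the remaining ranks.

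As in \cite{D1}, choose an odd section $t'$ of $\w^{-1}$ with simple zeros, and put $t=\Pi t'$. With parities taken in $\Ll_i$, write
\begin{align*}
\A_{-1}&=\{\ |\,\varphi_1,\dots,\varphi_g\}, &
\A_0&=\{1\,|\,\xi_1,\dots,\xi_{r-1}\},\\
\A_1&=\{\tau_1,\dots,\tau_{r-g}\,|\,\sigma_1,\dots,\sigma_r\}, &
\A_2&=\{\eta_1,\dots,\eta_r\,|\,\psi_1,\dots,\psi_r\}.
\end{align*}
The resulting bases of $\pi_*\w$, $\pi_*\oo$, $\pi_*\w^{-1}$ and $\pi_*\w^{-2}$ are those of \cite[Chapter 5]{D1}. The generators defined there are
\begin{equation}\label{gens}
d_{1/2}=\ell_{-1}^{-1}\doteq\ell_0\in\lambda_{1/2},\qquad d_{-1}=\ell_2\in\lambda_{-1}.
\end{equation}

\subsection{An Expression for $\mu$}

Expand the restriction to $T$ of an even section $x$ as $\sum_k(x^{k,+}+x^{k,-}\theta_k)\epsilon_k$, and that of an odd one as $\sum_k(x^{k,-}+x^{k,+}\theta_k)\epsilon_k$.

Let $(a_{j,k})$ be the $r\times2r$ coordinate matrix of $\A_0^\vee$, whose first row is dual to $1$. Let $(b_{j,k})$ be the $g\times2r$ coordinate matrix of $\A_{-1}^\vee$. By Lemma \ref{seq}, these are arbitrary left inverses, with homogeneous rows, of the residue matrices $\bigl(\Res(qh/t)\bigr)_{q,h}$. Here $q$ runs through the standard basis of $Q_0$, respectively $Q_1$, and $h$ runs through $\A_0$, respectively $\A_{-1}$. The list $\A_{-2}$ is empty.

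The matrices $W_0,W_1,W_2$ are therefore
\begin{equation}\label{mats}
M_0=\left(\begin{array}{c|c}1\cdots1&0\cdots0\\ a_{j,k}&a_{j,k+r}\\ \hline \xi_j^{k,-}&\xi_j^{k,+}\\ a_{1,k}&a_{1,k+r}\end{array}\right),\quad
M_{-1/2}=\left(\begin{array}{c|c}\tau_j^{k,+}&\tau_j^{k,-}\\ b_{j,k}&b_{j,k+r}\\ \hline \sigma_j^{k,-}&\sigma_j^{k,+}\end{array}\right),\quad
M_{-1}=\left(\begin{array}{c|c}\eta_j^{k,+}&\eta_j^{k,-}\\ \hline \psi_j^{k,-}&\psi_j^{k,+}\end{array}\right).
\end{equation}
The index $k=1,\dots,r$ labels columns and $j$ labels rows, with $2\le j\le r$ in the second block row of $M_0$.

These are the three changes of basis that define the matrices of \cite{D1}. That source prints the first with basis vectors as columns, and the second with its two column blocks interchanged. We have written all three as even supermatrices in one convention. Proposition \ref{formula} now reads as follows.

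\begin{thm}[Diroff]\label{main}
Let $\pi:X\to S$ be a family of super Riemann surfaces of genus $g\ge2$ with $n_R$ Ramond punctures. Assume that
\begin{enumerate}
\item $n_R>6g-6$;
\item $R^i\pi_*\w^j$ is locally free for $i=0,1$ and $j=-2,-1,0,1$.
\end{enumerate}
Then, for any choices as in Section \ref{bases}, the generators \eqref{gens} and the matrices \eqref{mats} satisfy
$$\mu=d_{-1}d_{1/2}^{-5}\,\frac{(\Ber M_0)^2}{\Ber M_{-1}\,\Ber M_{-1/2}}\in\lambda_{-1}\lambda_{1/2}^{-5}.$$
\end{thm}

We did not need the coordinates to be superconformal, nor $T$ to avoid the Ramond divisor.

\section{The Neveu-Schwarz Puncture Case}\label{ns}

Now let $X\to S$ be a family of super Riemann surfaces of genus $g\ge2$ with $n_{NS}$ Neveu-Schwarz punctures. Suppose that $R^i\pi_*\w^j$ is locally free for $i=0,1$ and $0\le j\le3$, and that $\pi_*\w$ has rank $g|1$. As in \cite{D1}, let $\nu'$ be an odd section of $\w$ with simple zeros. This is case (NS), with $t=\Pi\nu'$ and $r=g-1$.

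\subsection{Bases}

Here $K^j|_{X_s}=J^j\oplus\Pi J^{j+1}$ for a theta characteristic $J$ with $h^0(J)=1$. So $H_{-3}=0$, and $H_{-2},H_{-1},H_0$ have ranks $0|1$, $1|1$, $1|g$. Lemma \ref{seq} gives the other ranks. In the notation of \cite[Chapter 6]{D1}, and with parities taken in $\Ll_i$,
\begin{gather*}
\A_{-2}=\{\ |\,\xi/\nu'\},\qquad \A_{-1}=\{1\,|\ \},\qquad \A_0=\{\ |\,\varphi_1,\dots,\varphi_{g-1}\},\\
\A_1=\{\chi_1,\dots,\chi_{g-1}\,|\,\psi_1,\dots,\psi_{g-2}\},\qquad
\A_2=\{\rho_1,\dots,\rho_{g-2}\,|\,\sigma_1,\dots,\sigma_{g-1}\}.
\end{gather*}
The generators are $d_{1/2}=\ell_0^{-1}$ and $d_{3/2}=\ell_2^{-1}$, and the changes of basis are $(M_1,M_2,M_3)=(W_0,W_1,W_2)$. The entries printed for these matrices in \cite{D1} presuppose a normalization of $\nu'$ and an ordering of the blocks, so we use their description as changes of basis. Proposition \ref{formula} gives the formula of \cite{V,RSV}:
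\begin{equation}\label{nsformula}
\mu=d_{3/2}d_{1/2}^{-5}\,\frac{\Ber M_3\,\Ber M_2}{(\Ber M_1)^2}.
\end{equation}

\subsection{Relation to $\Ber\mathfrak{M}_{g;n_{NS}}$}

Let $N$ be the Neveu-Schwarz divisor. The Berezinian of the moduli space pulls back to $B(\w^3(N))$ on $S$; see \cite{W,FKP2}. Since $H_{-3}=0$, duality gives $R^1\pi_*\w^3=0$, so the sequence
$$0\to\pi_*\w^3\to\pi_*\w^3(N)\to\pi_*(\w^3(N)|_N)\to0$$
is exact. Extend the basis of $\pi_*\w^3$ to a basis of $\pi_*\w^3(N)$, with Berezinian $d^N_{3/2}$. Choose a basis of the last term, with Berezinian $\delta^N_{3/2}$, and let $M'$ be the matrix of the added vectors in that basis. Then $d^N_{3/2}=\Ber M'\,d_{3/2}\,\delta^N_{3/2}$, which we substitute into \eqref{nsformula}.

\begin{cor}[Diroff]\label{maincor}
Under the hypotheses of this section, the image of $\mu$ in
$$\Ber\mathfrak{M}_{g;n_{NS}}\otimes B(\w^3(N)|_N)^{-1}\otimes\lambda_{1/2}^{-5}$$
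is the trivializing section
$$\mu^N=d^N_{3/2}\,(\delta^N_{3/2})^{-1}d_{1/2}^{-5}\,\frac{\Ber M_3\,\Ber M_2}{(\Ber M_1)^2\,\Ber M'}.$$
\end{cor}

\appendix
\section{The Two Versions of $\mu$}

The following is not used above. It shows that Theorem \ref{main} also computes the form in $\lambda_{3/2}\lambda_{1/2}^{-5}$.

\begin{prop}
In the setting of Section \ref{residue} we have $m_{-i}\doteq m_i$. Consequently Serre duality identifies the two forms in \eqref{mu}, up to a sign as in Section \ref{basic}.
\end{prop}

\begin{proof}
Given bases of $Q_i$ and $Q_{-i}$, form the matrix of the pairing $\Res(qq'/t)$, listing the odd vectors of the second basis first. This is an even supermatrix. Changing the two bases by $W$ and $W'$ multiplies its Berezinian by $\Ber W/\Ber W'$.

For the bases $\A_i|_T\cup\A_{-i}^\vee$ and $\A_{-i}|_T\cup\A_i^\vee$, the matrix is unitriangular after reordering, by Lemma \ref{seq}. For the standard bases it has the form $\left(\begin{smallmatrix}P&*\\0&P\end{smallmatrix}\right)$, because $\theta_k^2=0$. Both Berezinians are $\pm1$, so $m_{-i}\doteq m_i$.

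The version of $\mu^{\pm1}$ not computed in Proposition \ref{formula} is $f_{-3}^{-1}f_0^{-2}f_{-1}^3$. By \eqref{step} and duality, $f_{-3}\doteq m_{-1}m_{-2}\,\ell_2^{-1}$. Hence this version is $\ell_2\ell_0^{-5}m_0^2/(m_{-1}m_{-2})$, which agrees with Proposition \ref{formula}.
\end{proof}

\begin{thebibliography}{FKP2}

\bibitem[BM]{BM} A. A. Beilinson and Yu. I. Manin, \emph{The Mumford form and the Polyakov measure in string theory}, Comm. Math. Phys. 107 (1986), 359--376.

\bibitem[BK]{BK} A. A. Belavin and V. G. Knizhnik, \emph{Algebraic geometry and the geometry of quantum strings}, Phys. Lett. B 168 (1986), 201--206.

\bibitem[BR]{BR} M. J. Bergvelt and J. M. Rabin, \emph{Super curves, their Jacobians, and super KP equations}, arXiv:alg-geom/9601012.

\bibitem[D1]{D1} D. J. Diroff, \emph{The super Mumford form in the presence of Ramond and Neveu-Schwarz punctures}, Ph.D. thesis, University of Minnesota, 2019, arXiv:1907.07256.

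\bibitem[D2]{D2} D. J. Diroff, \emph{On the super Mumford form in the presence of Ramond and Neveu-Schwarz punctures}, J. Geom. Phys. (2019), arXiv:1802.07865.

\bibitem[FKP1]{FKP1} G. Felder, D. Kazhdan and A. Polishchuk, \emph{Regularity of the superstring supermeasure and the superperiod map}, arXiv:1905.12805.

\bibitem[FKP2]{FKP2} G. Felder, D. Kazhdan and A. Polishchuk, \emph{The moduli space of stable supercurves and its canonical line bundle}, arXiv:2006.13271.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. 39 (1976), 19--55.

\bibitem[MV]{MV} K. A. Maxwell and A. A. Voronov, \emph{The Neveu-Schwarz group and Schwarz's extended super Mumford form}, arXiv:2412.18585.

\bibitem[RSV]{RSV} A. A. Rosly, A. S. Schwarz and A. A. Voronov, \emph{Superconformal geometry and string theory}, Comm. Math. Phys. 120 (1989), 437--450.

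\bibitem[S]{S} A. S. Schwarz, \emph{Fermionic string and universal moduli space}, Nuclear Phys. B 317 (1989), 323--343.

\bibitem[V]{V} A. A. Voronov, \emph{A formula for Mumford measure in superstring theory}, Funct. Anal. Appl. 22 (1988), 139--140.

\bibitem[VMP]{VMP} A. A. Voronov, Yu. I. Manin and I. B. Penkov, \emph{Elements of supergeometry}, J. Soviet Math. 51 (1990), 2069--2083.

\bibitem[W]{W} E. Witten, \emph{Notes on super Riemann surfaces and their moduli}, arXiv:1209.2459.

\end{thebibliography}

\end{document}
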